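\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\XX}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\hb}{\underline h^{BK}_\mu}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Sinai and Ornstein Theorems for Lower Brin--Katok Local Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem that holds at all small scales simultaneously. Let $\mu$ be an ergodic measure of infinite entropy for a homeomorphism of a compact metric space. Then $\mu$ is isomorphic to the product of a process of small entropy with infinitely many independent rows of fair bits, in such a way that the orbit at resolution $\epsilon$ corresponds to the first $\hb(\epsilon)$ rows. The correspondence holds in both directions, on sets of measure close to one, up to three rows and an explicit change of scale. For metrics of tame growth, it follows that the lower Brin--Katok dimension is the supremum of the dimensions of Lipschitz Bernoulli factors. It also follows that every Bernoulli measure of dimension $s$ is isomorphic to the standard $s$-dimensional Bernoulli shift by a map which is, in the sense of Lusin, H\"older of every exponent below one in both directions.
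\end{abstract}

\section{Introduction}

This paper identifies what the lower Brin--Katok entropy at scale $\epsilon$ counts: it is the number of independent fair bits per unit time that can be read stably from an orbit known up to error $\epsilon$. Throughout, $T$ is a homeomorphism of a compact metric space $(\XX,d)$, $\mu$ is an ergodic $T$-invariant probability measure, and logarithms are to base $2$.

\subsection{Background}

Kolmogorov--Sinai entropy is more than a growth rate. By Sinai's theorem \cite{Sin64}, it is the largest entropy of a Bernoulli factor. By Ornstein's theorem \cite{Orn70a,Orn70b}, it classifies Bernoulli shifts. By Austin's theorem \cite{Aus18}, all but an arbitrarily small part of it is carried by a Bernoulli direct factor. When the entropy is infinite these theorems do not distinguish sizes. For example, the Lebesgue Bernoulli shifts on $[0,1]^\ZZ$ and $([0,1]^2)^\ZZ$ are isomorphic.

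Mean dimension theory \cite{Gro99,LW00} distinguishes sizes by keeping track of the scale. Its variational principles express metric mean dimension through finite-scale entropies of invariant measures, such as rate distortion functions \cite{LT18,LT19}, entropies of fine partitions \cite{GS21}, and Katok and Brin--Katok entropies \cite{Shi21}. Recent work treats dynamical dimension \cite{GPW26} and mean Hausdorff dimension \cite{LPSS26} in a similar way. Shi \cite{Shi26} showed that the lower Brin--Katok entropy
\[
 \hb(\epsilon)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon))\qquad(\mu\text{-a.e. }x)
\]
dominates Katok entropy at scale $6\epsilon$, and so also satisfies a variational principle. The associated lower and upper \emph{Brin--Katok dimensions} are
\[
 s_-(\mu)=\liminf_{\epsilon\downarrow0}\frac{\hb(\epsilon)}{\log(1/\epsilon)},
 \qquad
 s_+(\mu)=\limsup_{\epsilon\downarrow0}\frac{\hb(\epsilon)}{\log(1/\epsilon)}.
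\]

The closest structural results that we know are of three kinds. Without dynamics, Keleti, M\'ath\'e and Zindulka \cite{KMZ14}, using work of Mendel and Naor \cite{MN13}, showed that a compact space of Hausdorff dimension larger than $D$ has a Lipschitz map onto $[0,1]^D$, and Xi \cite{Xi07} classified a class of Cantor sets up to quasi-Lipschitz equivalence by their dimension. At a single scale, Gray, Neuhoff and Ornstein \cite{GNO75} showed that stationary codes attain the rate distortion function. Finally, for independent sources, there are factor maps and isomorphisms with controlled coding windows \cite{KS79,HHPR07}.

\subsection{The problem}

The variational principles compare growth rates with one another. They do not say whether a measure of dimension $s$ resembles an $s$-dimensional Bernoulli shift. A meaningful comparison must use maps that respect the uniform orbit metric
\[
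 d_\infty(x,y)=\sup_{t\in\ZZ}d(T^tx,T^ty).
\]
The codes of Sinai and Ornstein do not. They read blocks whose length depends on the speed of convergence in the Shannon--McMillan--Breiman theorem, which can be arbitrarily slow. An error of size $\epsilon$ in the orbit may alter a few symbols in every such block, and thereby the whole output. This leads to two questions.

\begin{center}
\textit{Can all the entropy present at scale $\epsilon$ be extracted stably, as exactly independent bits? Can one isomorphism do this at all scales, and can it be inverted with the same precision?}
\end{center}

\subsection{Main results}

Both answers are positive, with no mixing assumption. Let $\Cov(r)$ be the least number of open $r$-balls covering $\XX$. For small $\epsilon>0$ put
\[
 \Lambda(\epsilon)=\log\frac{\Cov(\epsilon/8)}{\epsilon},\qquad
 \epsilon^*=\frac{\epsilon}{\Lambda(\epsilon)^{A}},
\]
where $A$ is an absolute constant fixed in Section~3. For the usual metrics on $[0,1]^\ZZ$, the ratio $\epsilon/\epsilon^*$ is at most a power of $\log(1/\epsilon)$.

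\begin{theorem}\label{thm:finite-scale}
Suppose that $h_\mu(T)=\infty$, and let $\eta>0$. There are Borel functions $u^0,u^1,u^2,\ldots:\XX\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] The variables $u^k\circ T^t$, $k\ge1$, $t\in\ZZ$, are independent fair bits. They are independent of the process $(u^0\circ T^t)_t$, whose entropy is less than $\eta$. If $(\XX,\mu,T)$ is Bernoulli, then $u^0=0$.
\item[(ii)] The variables $u^k\circ T^t$, $k\ge0$, $t\in\ZZ$, generate the Borel $\sigma$-algebra modulo $\mu$.
\item[(iii)] For every $\theta>0$ there is a compact set $K$ with $\mu(K)>1-\theta$ such that, for all sufficiently small $\epsilon$ and all $x,y\in K$:
\begin{enumerate}
\item[(a)] if $d_\infty(x,y)\le\epsilon^*$, then $u^k(x)=u^k(y)$ for all $k\le\hb(\epsilon)-1$;
\item[(b)] if $u^k(T^tx)=u^k(T^ty)$ for all $t\in\ZZ$ and all $k\le\hb(\epsilon^*)+3$, then $d(x,y)<\epsilon$.
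\end{enumerate}
\end{enumerate}
\end{theorem}

The set $K$ cannot in general have full measure. Indeed, for Haar measure on $(\mathbb R/\ZZ)^\ZZ$, a binary function satisfying (a) on a set of full measure is invariant under all small translations of finite support, so it is constant. By the ergodic theorem, (a) does imply that two typical orbits at distance at most $\epsilon^*$ have the same first $\hb(\epsilon)-1$ bits outside a set of times of density at most $2\theta$.

To pass to dimensions, assume that $d$ has \emph{tame growth} \cite{LT18}, that is, $\epsilon^c\log\Cov(\epsilon)\to0$ for every $c>0$. For binary sequences put $|\omega-\omega'|_s=2^{-k/s}$, where $k$ is the first index at which they differ. Let $\Omega_s$ be $\Omega=\{0,1\}^{\{1,2,\dots\}}$ with this metric and the uniform measure. It has dimension $s$, and we call $\Omega_s^\ZZ$ the \emph{standard $s$-dimensional Bernoulli shift}. A \emph{Bernoulli observable} is a Borel map $f:\XX\to\Omega_s$ such that the $f\circ T^t$ are independent and uniform. It is \emph{Lusin--Lipschitz} if there are sets of measure arbitrarily close to one on which it is Lipschitz with respect to $d_\infty$.

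\begin{theorem}\label{thm:dim}
Suppose that $d$ has tame growth.
\begin{enumerate}
\item[(1)] \emph{(Sinai theorem.)} With the convention $\sup\emptyset=0$,
\[
 s_-(\mu)=\sup\{s>0:\text{there is a Lusin--Lipschitz Bernoulli observable }\XX\to\Omega_s\}.
\]
If $\mu$ is Bernoulli and $s<s_-(\mu)$, the observable can be chosen to generate.
\item[(2)] \emph{(Ornstein theorem.)} Suppose that $s_-(\mu)=s_+(\mu)=s\in(0,\infty)$, and put $u=(u^k)_{k\ge0}$. Then $x\mapsto(u(T^tx))_t$ is an isomorphism onto the product of a process of entropy less than $\eta$ with $\Omega_s^\ZZ$. The first factor is trivial if $\mu$ is Bernoulli. For all $0<\alpha<1$ and $\theta>0$ there are a constant $C$ and a set of measure larger than $1-\theta$ on which
\[
 |u(x)-u(y)|_s\le C\,d_\infty(x,y)^\alpha,
 \qquad
 d(x,y)\le C\sup_{t\in\ZZ}|u(T^tx)-u(T^ty)|_s^{\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
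\textit{Coding.} Suppose that $s_-(\mu)>0$. Then $h_\mu(T)=\infty$ by \eqref{eq:lower} below, so Theorem~\ref{thm:finite-scale} applies. Tame growth gives $\log(1/\epsilon^*)/\log(1/\epsilon)\to1$. Let $s>0$ and $0<\beta<s_-(\mu)/s$, and choose $\gamma<1$ with $\beta s<\gamma s_-(\mu)$. If $x,y\in K$ and $\rho=d_\infty(x,y)>0$ is small, then $\epsilon=\rho^\gamma$ satisfies $\rho\le\epsilon^*$ and $\hb(\epsilon)-1\ge\beta s\log(1/\rho)$. By (a), $|u(x)-u(y)|_s\le\rho^\beta$. Hence
\begin{equation}\label{eq:holder}
 |u(x)-u(y)|_s\le C\,d_\infty(x,y)^\beta\qquad(x,y\in K).
\end{equation}
This gives the first estimate in (2). Taking $\beta=1$ and $f=(u^k)_{k\ge1}$ gives the observables required in (1).

\textit{Decoding.} In the setting of (2), let $x\neq y$ in $K$ and put $\rho=\sup_t|u(T^tx)-u(T^ty)|_s$. By (b), $\rho>0$. The two orbits agree in all rows $k<s\log(1/\rho)$. If $\rho$ is small, then $\epsilon=\rho^\alpha$ satisfies $\hb(\epsilon^*)+3<s\log(1/\rho)$. So (b) gives $d(x,y)<\rho^\alpha$.

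\textit{Optimality.} Let $f:\XX\to\Omega_s$ be a Bernoulli observable that is $C$-Lipschitz on a set $K$ with $\mu(K)>1-\theta$. By Lusin's theorem we may assume that $K$ is compact and $f|_K$ is continuous. Let $\xi$ consist of the first $k$ bits of $f$, and put $\rho=2^{-k/s}/(2C)$. If $x,y\in K$ and $d_\infty(x,y)\le\rho$, then $\xi(x)=\xi(y)$. By compactness, it suffices to require $d(T^tx,T^ty)\le\rho$ for $t$ in some finite window. Lemma~\ref{lem:count} below now gives $k\le\hb(\rho/12)+\theta k+1$. Since $\hb$ is monotone, letting $k\to\infty$ gives $s_-(\mu)\ge(1-\theta)s$. Finally let $\theta\downarrow0$.
\end{proof}

Lusin regularity with respect to $d_\infty$ need not survive composition. Thus part (2) is a normal form for each measure, and we do not claim a H\"older isomorphism between two arbitrary Bernoulli measures of the same dimension.

For real observables we obtain a dynamical counterpart of the theorem of \cite{KMZ14}.

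\begin{corollary}\label{cor:real}
Suppose that $d$ has tame growth and $s_-(\mu)>D$, where $D\geq1$ is an integer. There is a Borel map $g:\XX\to[0,1]^D$ such that the $g\circ T^t$ are independent and Lebesgue distributed, and such that for every $\theta>0$ some continuous $d_\infty$-Lipschitz map $f:\XX\to[0,1]^D$ satisfies $\mu(f\ne g)<\theta$.
\end{corollary}

\begin{proof}
Deal the bits $u^1,u^2,\dots$ cyclically to the binary expansions of $D$ coordinates. The resulting map $\Omega_D\to[0,1]^D$ is Lipschitz and measure preserving. It defines $g$, which satisfies \eqref{eq:holder} for some $\beta>1$ on a compact set $K$ with $\mu(K)>1-\theta$. We may assume that $g|_K$ is continuous. By compactness, for each $i\ge0$ there is $w_i$ such that $|g(x)-g(y)|\le2C2^{-\beta i}$ whenever $x,y\in K$ and $\max_{|t|\le w_i}d(T^tx,T^ty)\le2^{-i}$. Hence $g|_K$ is Lipschitz for the compatible metric
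\[
 d'(x,y)=\sup_{i\ge0}2^{-(\beta-1)i}\max_{|t|\le w_i}d(T^tx,T^ty)\le d_\infty(x,y).
\]
Extend each coordinate of $g|_K$ to a $d'$-Lipschitz function $\XX\to[0,1]$.
\end{proof}

\subsection*{Idea of proof}

The main new ingredient is Claim~2. It says that from any ergodic process with $2^m$ symbols and entropy at least one bit, one can extract a binary process of entropy at least $1-\delta$ by reading only $(50m/\delta)^{16}$ coordinates. The bound does not depend on the process. The code is a random convolutional code, as in Elias \cite{Eli55}, but its taps lie on an arithmetic progression with a very large step. Along a suitable progression the information function averages out at a universal polynomial rate, however slowly it does so along consecutive times.

A code that reads few coordinates is stable when it is applied to a partition with thin boundary. We take such partitions from the random construction of \cite{CKR05,FRT04}. The rows $u^k$ are then built one at a time. At each stage we encode the coarsest bit of entropy not yet encoded, and correct the result on a small set so that it becomes exactly independent of the earlier rows. The correction is a copying argument on a Rokhlin tower in the style of Ornstein and Thouvenot \cite{Orn70a,Tho75}; infinite entropy makes it elementary. The corrections are not stable, but their measures are summable, so one set $K$ avoids all but finitely many of them.

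\subsection*{Organization}

Section~2 fixes notation, states the quoted results and proves a counting lemma. Section~3 proves Theorem~\ref{thm:finite-scale} in six steps.

\section{Notation and preliminaries}

We write $d_n(x,y)=\max_{0\le t<n}d(T^tx,T^ty)$, and $B_n(x,r)$ for the open $d_n$-balls. Finite Borel partitions are identified with finite-valued functions $\xi$. We put $\xi_t=\xi\circ T^t$, write $\xi_I=(\xi_t)_{t\in I}$, and let $[\xi]$ be the $\sigma$-algebra generated by all the $\xi_t$. A function \emph{reads $n$ coordinates of $\xi$} if it is a function of $\xi_{t_1},\dots,\xi_{t_n}$ for some fixed times $t_1,\dots,t_n$.

\smallskip
\noindent\textit{Entropy.}
For an invariant $\sigma$-algebra $\GG$, the relative entropy rate is $h(\xi|\GG)=H(\xi_0|\xi_{<0}\vee\GG)$. We write $h(\xi)$ when $\GG$ is trivial. The binary entropy function satisfies $H_2(p)\le2\sqrt p$. We use Rokhlin's lemma, the inequalities of Fano and Pinsker, and the Shannon--McMillan--Breiman theorem, including its form relative to $\GG$; see \cite{Dow11}. If any two points in an atom of $P$ are less than $\epsilon$ apart, that theorem gives
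\begin{equation}\label{eq:lower}
 \hb(\epsilon)\le h(P).
\end{equation}
Katok's entropy $h^K_\mu(r,\delta)$ is the upper exponential growth rate of the least number of $d_n$-balls of radius $r$ whose union has measure larger than $\delta$.

\smallskip
\noindent\textit{Complements.}
A \emph{complement} of $\GG$ is a Borel map $b:\XX\to\Omega$ such that the $b_t$ are independent and uniform, are jointly independent of $\GG$, and together with $\GG$ generate the Borel $\sigma$-algebra modulo $\mu$.

\smallskip
\noindent\textit{Quoted results.}
\begin{enumerate}
\item[(Q1)] \cite[Theorem 1]{Shi26}. For $\epsilon>0$ and $\delta\in(0,1)$ we have $h^K_\mu(6\epsilon,\delta)\le\hb(\epsilon)$.
\item[(Q2)] Every ergodic automorphism is the product of a Bernoulli shift and an automorphism of arbitrarily small entropy \cite{Aus18}. Bernoulli shifts of infinite entropy are isomorphic \cite{Orn70b}, and an ergodic automorphism of entropy less than one bit has a two-set generator \cite{Kri70}. Hence, if $h_\mu(T)=\infty$, there is a binary function $u^0$ with $h(u^0)<\min(\eta,1)$ such that $[u^0]$ has a complement. If $\mu$ is Bernoulli, we can take $u^0=0$.
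\item[(Q3)] \cite{Mar86}. A random word $y\in\{0,1\}^n$ can be coupled with a uniform word $v$ so that
\[
 \Ex\,\bar d(y,v)\le\sqrt{\tfrac{\ln2}{2}\bigl(1-H(y)/n\bigr)},
\]
where $\bar d$ is the normalized Hamming distance.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $\xi$ take at most $2^m$ values, let $K$ be a Borel set, and put $\kappa=\mu(\XX\setminus K)$. Suppose that $\xi(x)=\xi(y)$ whenever $x,y\in K$ and $d(T^tx,T^ty)<\rho$ for all $|t|\le w$. Then
\[
 h(\xi)\le\hb(\rho/12)+\kappa m+H_2(\kappa).
\]
\end{lemma}

\begin{proof}
Let $\xi'$ equal $\xi$ on $K$ and a new symbol off $K$. Then $h(\xi)\le h(\xi')+\kappa m$. By (Q1), a set of measure larger than $1/2$ is covered by at most $2^{n(\hb(\rho/12)+o(1))}$ $d_n$-balls of radius $\rho/2$. For large $n$, this set has a subset of measure $1/3$ or more whose points show at most $2^{n(H_2(\kappa)+o(1))}$ patterns of visits to $K$ during $[0,n)$, and whose $\xi'$-names of length $n$ have measure at most $2^{-n(h(\xi')-o(1))}$. The ball and the pattern determine the name at all times in $[w,n-w)$. Counting names gives $h(\xi')\le\hb(\rho/12)+H_2(\kappa)$.
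\end{proof}

\section{Proof of Theorem~\ref{thm:finite-scale}}

Let $A_0\geq1$ be the absolute constant of Claim~3 below, which does not depend on Step~1. Put $A_1=10A_0+5$ and $A=2A_1+1$.

\subsection{Step 1. Partitions with thin boundary}

For $j\ge1$ define
\[
 N_j=\Cov(2^{-j-2}),\qquad L_j=j(1+\log N_j),\qquad \rho_j=2^{-j}L_j^{-A_1}.
\]
Thus $L_j\ge j$ increases and $\rho_j$ decreases. Let $P_0$ be the trivial partition.

\medskip
\textbf{Claim 1.} There are finite Borel partitions $P_1,P_2,\dots$, each refining the previous one, and Borel sets $D_j$ such that:
\begin{itemize}
\item $P_j$ has at most $2^{L_j}$ atoms, and two points in one atom are less than $2^{-j}$ apart;
\item $\mu(D_j)\le32L_j^{3-A_1}$, and if $x\notin D_j$ then the ball $B(x,\rho_j)$ lies in one atom of $P_j$.
\end{itemize}

\textit{Proof of Claim 1.} For each $i$ take the centres of $N_i$ balls of radius $2^{-i-2}$ covering $\XX$. Order them uniformly at random, and independently choose $r$ uniformly in $[2^{-i-2},2^{-i-1}]$. Let $R_i$ assign $x$ to the first centre $c$ with $d(x,c)<r$. Put $P_j=R_1\vee\dots\vee R_j$. The first property holds for every outcome.

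Fix $x$ and $\rho$, and let $c$ be the first centre with $d(x,c)<r+\rho$. If $d(x,c)\le r-\rho$, all of $B(x,\rho)$ is assigned to $c$. Otherwise call $x$ \emph{$(i,\rho)$-bad}. If $x$ is bad and $c$ is the $l$-th closest centre to $x$, then $|r-d(x,c)|<\rho$ and $c$ precedes the $l-1$ closer centres. So $x$ is bad with probability at most
\[
 \sum_{l\le N_i}\frac1l\cdot2\rho\cdot2^{i+2}\le8\cdot2^i\rho\,(1+\log N_i).
\]
Let $D_j$ consist of the points that are $(i,\rho_j)$-bad for some $i\le j$. Then $\Ex\,\mu(D_j)\le16L_j^{1-A_1}$. Hence $\Ex\sum_jL_j^{A_1-3}\mu(D_j)\le16\sum_jj^{-2}<32$, and some outcome has the second property.
\qed

\medskip
Apply \eqref{eq:lower}, and Lemma~\ref{lem:count} with $K=\XX\setminus D_j$ and $w=0$. For all large $j$ we get
\begin{equation}\label{eq:sandwich}
 \hb(2^{-j})\le h(P_j)\le\hb(\rho_j/12)+\tfrac12 .
\end{equation}
Also $h(P_j)\to h_\mu(T)=\infty$, so $\hb(\epsilon)\to\infty$ as $\epsilon\downarrow0$.

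\subsection{Step 2. Extracting a bit from few coordinates}

\textbf{Claim 2.} Let $\GG$ be an invariant $\sigma$-algebra, let $\xi$ take at most $2^m$ values with $m\ge1$, and let $0<\delta<1$. There is a binary function $Y$, reading at most $(50m/\delta)^{16}$ coordinates of $\xi$, such that
\[
 h(Y|\GG)\ge\min\{h(\xi|\GG),1\}-\delta .
\]

\textit{Proof of Claim 2.} Put $h=h(\xi|\GG)$, $M=\lceil(44m/\delta)^8\rceil$ and $n=M^2\le(50m/\delta)^{16}$. Choose $\ell$ with $H(\xi_0|\xi_{[-\ell,0)}\vee\GG)\le h+\delta/4$. Let $p_x$ be the conditional distribution of $\xi_0$ given $\xi_{[-\ell,0)}\vee\GG$, and put
\[
 F(x)=-\log p_x(\xi(x)),\qquad \widetilde F=F-\textstyle\int F\,d\mu .
\]
Then $\int F\,d\mu\le h+\delta/4$. Since $\mu(F>m+t)\le2^{-t}$, we have $\|\widetilde F\|_2\le\|F\|_2\le m+3\le4m$.

\medskip
\noindent\textbf{Choice of the step.} We first show that there are arbitrarily large $N$ with
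\begin{equation}\label{eq:avg}
 \Bigl\|\frac1M\sum_{a=0}^{M-1}\widetilde F\circ T^{aN}\Bigr\|_2\le4M^{-1/8}\|\widetilde F\|_2 .
\end{equation}
We may assume $\widetilde F\neq0$. Let $\sigma$ be its spectral measure on $\mathbb R/\ZZ$. By ergodicity $\sigma(\{0\})=0$. The square of the left side is $\int W(N\lambda)\,d\sigma(\lambda)$, where $W(\lambda)=|M^{-1}\sum_{a<M}e^{2\pi ia\lambda}|^2\le1$. Put $\gamma=M^{-1/2}$. Then $W(\lambda)\le1/(4M)$ when the distance $\|\lambda\|$ to $\ZZ$ is at least $\gamma$.

Choose $N$ uniformly among the integers in $[R',2R']$ coprime to $R!$, and let $R'\to\infty$. We bound the limiting probability that $\|N\lambda\|<\gamma$.
\begin{itemize}
\item For irrational $\lambda$ it is at most $2\gamma$, by equidistribution along each residue class.
\item Suppose that $\lambda$ has reduced denominator $q$ with $2\le q\le R$. Then $N\lambda$ becomes uniform among the reduced fractions with denominator $q$. If $q\le1/\gamma$, the probability is zero. If $q>1/\gamma$, inclusion--exclusion bounds it by $2\gamma+2\cdot2^{\nu(q)}/\varphi(q)$, where $\nu(q)$ counts the prime divisors of $q$ and $\varphi$ is Euler's function. Moreover
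\[
 \frac{2^{\nu(q)}\sqrt q}{\varphi(q)}\le\prod_{p\mid q}\frac{2\sqrt p}{p-1}\le6,
\]
since the factors with $p\ge7$ are less than one. So the probability is at most $2\gamma+12\sqrt\gamma\le14M^{-1/4}$.
\end{itemize}
The $\sigma$-measure of the rationals with denominator larger than $R$ tends to zero as $R\to\infty$. For large $R$, and then all large $R'$, the mean of $\int W(N\lambda)\,d\sigma$ is therefore less than $16M^{-1/4}\|\widetilde F\|_2^2$. This proves \eqref{eq:avg}. Fix such an $N>4\ell m/\delta$.

Split $[0,n)$ into $M$ blocks of length $M$. Every interval $[i,n)$ consists of whole blocks and part of one block. Use \eqref{eq:avg} for the whole blocks. For the remaining part, bound the maximum over the $M$ blocks by the square root of the sum of squares. This gives
\begin{equation}\label{eq:max}
 \int\max_{0\le i\le n}\Bigl|\sum_{a=i}^{n-1}\widetilde F\circ T^{aN}\Bigr|\,d\mu
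 \le\bigl(4nM^{-1/8}+M^{3/2}\bigr)\|\widetilde F\|_2\le20\,m\,n\,M^{-1/8}.
\end{equation}

\noindent\textbf{The code.} Let $\psi_0,\dots,\psi_{n-1}$ be independent, uniformly random functions from the alphabet of $\xi$ to $\ZZ/2\ZZ$. Define
\[
 Y=\sum_{a=0}^{n-1}\psi_a(\xi_{-aN})\pmod 2 .
\]
Put $I=[0,nN)$. We have $H(\xi_I|\xi_{<0}\vee\GG)=nNh$. Also $Y_I$ is a function of $\xi_{<nN}$, and $H(Y_I|\xi_{<0}\vee\GG)\le H(Y_I|Y_{<0}\vee\GG)=nN\,h(Y|\GG)$. Hence
\[
 nN\bigl(h-h(Y|\GG)\bigr)\le H(\xi_I\,|\,Y_I\vee\xi_{<0}\vee\GG).
\]
For $0\le r<N$ consider the columns $z^r=(\xi_{aN+r})_{0\le a<n}$ and $y^r=(Y_{aN+r})_{0\le a<n}$. Let $\mathcal P_r$ be generated by $\GG$, $\xi_{<0}$ and $z^0,\dots,z^{r-1}$. The chain rule gives
\begin{equation}\label{eq:columns}
 nN\bigl(h-h(Y|\GG)\bigr)\le\ell nm+\sum_{r=\ell}^{N-1}H(z^r\,|\,y^r\vee\mathcal P_r).
\end{equation}

\noindent\textbf{One column.} Fix $r\ge\ell$ and write $z=z^r$. The product distribution
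\[
 p(w)=\prod_{a=0}^{n-1}p_{T^{aN+r}x}(w_a)
\]
on words of length $n$ depends $\mathcal P_r$-measurably on $x$. Up to an additive term determined by $\xi_{<0}$, we have $y^r=\Phi(z)$, where $\Phi(w)_c=\sum_{a\le c}\psi_a(w_{c-a})$. Entropy is at most cross entropy, so conditioning $p$ on the value of $\Phi$ gives
\[
 H(z\,|\,y^r\vee\mathcal P_r)\le\int\log\sum_{w:\,\Phi(w)=\Phi(z)}\frac{p(w)}{p(z)}\,d\mu .
\]
Suppose that $w$ and $z$ first differ at position $i$. For $c\ge i$, the difference $\Phi(w)_c-\Phi(z)_c$ is the sum of the uniform bit $\psi_{c-i}(w_i)-\psi_{c-i}(z_i)$ and a function of $\psi_0,\dots,\psi_{c-i-1}$. So $\Phi(w)=\Phi(z)$ has probability $2^{-(n-i)}$. The words that first differ from $z$ at $i$ contribute at most $\prod_{a\ge i}2^{F(T^{aN+r}x)}$ to $\sum_w p(w)/p(z)$. Averaging over $\psi$ and using Jensen's inequality and \eqref{eq:max}, we obtain
\begin{align*}
 \Ex_\psi H(z\,|\,y^r\vee\mathcal P_r)
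 &\le\int\log\sum_{i=0}^{n}2^{\sum_{a=i}^{n-1}(F\circ T^{aN+r}-1)}\,d\mu\\
 &\le\log(n+1)+n\,(h+\delta/4-1)_++20\,m\,n\,M^{-1/8}.
\end{align*}
Insert this into \eqref{eq:columns}, and note that $\log(n+1)\le2M$. For some choice of $\psi$,
\[
 h-h(Y|\GG)\le\frac{\ell m}N+(h-1)_++\frac\delta4+22\,m\,M^{-1/8}\le(h-1)_++\delta .
\]
This proves Claim 2.
\qed

\subsection{Step 3. Encoding the coarsest information first}

\textbf{Claim 3.} There is an absolute constant $A_0$ with the following property. Let $\xi$ take at most $2^m$ values, with $m\geq1$, and refine $\xi'$. Suppose that $h(\xi'|\GG)<1\le h(\xi|\GG)$ and $0<\delta\le1/2$. Then there are a finite partition $Q$ refining $\xi'$ and a binary function $Y$, reading at most $(m/\delta)^{A_0}$ coordinates of $\xi$, such that
\[
 h(Q\vee Y|\GG)<1,\qquad h(Y|\GG)\ge1-2\delta .
\]

\textit{Proof of Claim 3.} Put $l=\lceil\log(8/\delta^2)\rceil$ and $\delta'=\delta^4/(64l)$. Claim~2 gives a binary $Y'$, reading at most $(50m/\delta')^{16}$ coordinates of $\xi$, with $h(Y')\ge1-\delta'$. The word $V=Y'_{[0,l)}$ has entropy at least $l-l\delta'$. By Pinsker's inequality, each of its values has probability at most $2^{-l}+\sqrt{l\delta'}\le\delta^2/4$.

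Let $E_1,\dots,E_J$ be the atoms of $\xi\vee V$. Consider the increasing chain of partitions
\[
 Q^{(i)}=\xi'\vee\{E_1,\dots,E_i,\ \XX\setminus(E_1\cup\dots\cup E_i)\},\qquad0\le i\le J .
\]
It runs from $\xi'$ to $\xi\vee V$, and each step increases $h(\,\cdot\,|\GG)$ by at most $H_2(\delta^2/4)\le\delta$. Let $Q$ be the last member with $h(Q|\GG)<1$. Then $h(Q|\GG)\ge1-\delta$.

Apply Claim~2 to $Q$. It gives $Y$ with $h(Y|\GG)\ge1-2\delta$. Since $Y$ is $[Q]$-measurable, $h(Q\vee Y|\GG)=h(Q|\GG)<1$. The number of coordinates of $\xi$ read by $Y$ is at most
\[
 \bigl(50(m+l)/\delta\bigr)^{16}\bigl(1+l\,(50m/\delta')^{16}\bigr),
\]
which is bounded by a fixed power of $m/\delta\ge2$.
\qed

\subsection{Step 4. Correction to an exactly independent row}

\textbf{Claim 4.} Let $\GG$ be an invariant $\sigma$-algebra that defines an aperiodic factor and has a complement. Let $Q$ be a finite partition and $Y$ a binary function with $h(Q\vee Y|\GG)<1$ and $h(Y|\GG)\ge1-2\delta$, where $\delta>0$. Then $\GG$ has a complement whose first bit $U$ satisfies
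\[
 \mu(U\ne Y)+\mu(Q'\ne Q)\le2\sqrt\delta
\]
for some $\GG\vee[U]$-measurable function $Q'$.

\textit{Proof of Claim 4.} Let $b$ be a complement, and fix a small $\tau>0$. Approximate $(Q,Y)$, outside a set of measure less than $\tau$, by a pair $\zeta=(\widetilde Q,\widetilde Y)$ that is a function of $b_{[-\ell,\ell]}$ and of a finite-valued $\GG$-measurable function $g$. If $\tau$ is small enough, Fano's inequality gives $h(\zeta|\GG)<1$ and $h(\widetilde Y|\GG)\ge1-3\delta$.

\medskip
\noindent\textbf{One block.} Let $n$ be large and $n'=n+2\ell$. The word $w=\zeta_{[0,n)}$ is a function of $\gamma=g_{[0,n)}$ and of $\omega=b_{[-\ell,n+\ell)}$, which is uniform on $\Omega^{n'}$ and independent of $\GG$. So the law of $w$ given $\GG$ is a distribution $p_\gamma$ depending only on $\gamma$. Write $q(w)$ and $y(w)$ for the two components of $w$.

By (Q3), couple $w\sim p_\gamma$ with a uniform $v\in\{0,1\}^n$ so that $c_1(\gamma)=\Ex\,\bar d(y(w),v)$ obeys the bound given there. Since $H(\widetilde Y_{[0,n)}|\GG)\ge n(1-3\delta)$, concavity gives $\int c_1\,d\mu\le1.02\sqrt\delta$.

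Choose a random map $v\mapsto D(v)$ by sampling $D(v)$ from the conditional law of $w$ given $v$, independently for different $v$. Let $p'$ be the image of the uniform distribution under $D$. Then $p'(w)$ has mean $p_\gamma(w)$ and variance at most $2^{-n}p_\gamma(w)$. Therefore
\[
 \Ex\|p'-p_\gamma\|_1\le c_2(\gamma):=\sum_wp_\gamma(w)\min\bigl\{2,(2^np_\gamma(w))^{-1/2}\bigr\}.
\]
Since $h(\zeta|\GG)<1$, the relative Shannon--McMillan--Breiman theorem gives $\int c_2\,d\mu\to0$ as $n\to\infty$. Fix $n$ so large that $c=c_1+c_2$ satisfies $\int c\,d\mu\le1.1\sqrt\delta$, and $2\ell/n<\tau$.

For each $\gamma$ fix an outcome $D_\gamma$ with $2^{-n}\sum_v\bar d(y(D_\gamma(v)),v)+\|p'-p_\gamma\|_1\le c(\gamma)$. Now couple $w\sim p_\gamma$ with a uniform $v$ anew, so that $w\ne D_\gamma(v)$ has probability $\frac12\|p'-p_\gamma\|_1$. Under this coupling,
\begin{equation}\label{eq:block}
 \Ex\bigl[\bar d(y(w),v)+\bar d\bigl(q(w),q(D_\gamma(v))\bigr)\bigr]\le c(\gamma).
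\end{equation}
Since $\Omega^{n'}$ is nonatomic, the coupling can be realized with $v=v_\gamma(\omega)$ a function of $\omega$. As $v_\gamma$ is uniform, there is a measure-preserving automorphism $\Theta_\gamma$ of $\Omega^{n'}$ such that the first bits of the $n$ middle symbols of $\Theta_\gamma(\omega)$ spell $v_\gamma(\omega)$.

\medskip
\noindent\textbf{The tower.} Choose $E\in\GG$ such that the levels $T^iE$, $-\ell\le i<n+\ell$, are disjoint and cover measure larger than $1-\tau$. Replacing $E$ by one of these levels, we may assume that $n'\int_Ec\,d\mu\le\int c\,d\mu$. Put $b'=b$ outside the tower, and for $x\in E$ put
\[
 \bigl(b'(T^ix)\bigr)_{-\ell\le i<n+\ell}=\Theta_{\gamma(x)}(\omega(x)).
\]
Given $\GG$, the process $b'$ is obtained from $b$ by applying fixed measure-preserving automorphisms to fixed disjoint blocks. So $b'$ is again a complement of $\GG$. Let $U$ be its first bit.

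For $x\in E$ and $0\le i<n$, let $Q'(T^ix)$ be the $i$-th letter of $q(D_{\gamma(x)}(U_{[0,n)}(x)))$. Let $Q'$ be constant elsewhere. Then $Q'$ is $\GG\vee[U]$-measurable. The levels $0\le i<n$ cover measure at least $1-2\tau$. So \eqref{eq:block} gives
\[
 \mu(U\ne Y)+\mu(Q'\ne Q)\le n\int_Ec\,d\mu+6\tau\le1.1\sqrt\delta+6\tau ,
\]
which is at most $2\sqrt\delta$ for small $\tau$.
\qed

\subsection{Step 5. Construction of the rows}

Take $u^0$ from (Q2), and let $u^1$ be the first bit of a complement of $[u^0]$. We write $\GG_k=[u^0]\vee\dots\vee[u^k]$. Whenever $u^k$ is the first bit of a complement of $\GG_{k-1}$, the remaining bits form a complement of $\GG_k$. The factor $\GG_k$ is aperiodic for $k\ge1$, and has entropy $h(u^0)+k<k+1$.

Let $k\ge2$, and suppose that $u^0,\dots,u^{k-1}$ have been constructed. Define
\[
 j(k)=\min\{j:h(P_j|\GG_{k-1})\ge1\},\qquad\delta_k=(2k)^{-8}.
\]
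The minimum exists because $h(P_j)\to\infty$. Apply Claim~3 to $\GG_{k-1}$, $\xi'=P_{j(k)-1}$, $\xi=P_{j(k)}$, $m=L_{j(k)}$ and $\delta_k$. This gives $Q_k$ and $Y_k$. Claim~4 then gives the next row $u^k=U$, and a function $Q_k'$, with
\begin{equation}\label{eq:errors}
 \mu(u^k\ne Y_k)+\mu(Q_k'\ne Q_k)\le e_k:=2(2k)^{-4}.
\end{equation}
We choose $Q'_k$ to be, at every point, a Borel function of the sequences $(u^i\circ T^t)_t$, $i\le k$. Property (i) holds by construction.

\medskip
\textbf{Claim 5.} The sequence $j(k)$ is nondecreasing, and
\[
 h(P_{j(k)-1})<k+1,\qquad h(P_{j(k)})\ge k-\tfrac32 .
\]

\textit{Proof of Claim 5.} We have $h(P_{j(k)-1}|\GG_k)\le h(P_{j(k)-1}|\GG_{k-1})<1$. This gives $j(k+1)\ge j(k)$. It also gives the first inequality, because $\GG_{k-1}$ has entropy less than $k$. By monotonicity, $Y_2,\dots,Y_k$ are all $[P_{j(k)}]$-measurable. Hence
\[
 k-1=h(u^2\vee\dots\vee u^k)\le h(P_{j(k)})+\sum_{i\ge2}H_2(e_i)\le h(P_{j(k)})+\sum_{i\ge2}\frac1{\sqrt2\,i^2}.
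\]
The last sum is less than $1/2$.
\qed

\medskip
In particular $j(k)\to\infty$. For fixed $j$, the partition $Q_k$ refines $P_j$ for all large $k$. By \eqref{eq:errors}, $P_j$ is then measurable with respect to $\bigvee_k\GG_k$ modulo $\mu$. Since the diameters of the $P_j$ tend to zero, property (ii) follows.

\subsection{Step 6. One set for all scales}

Claim~5 gives $k\le L_{j(k)}+3/2\le3L_{j(k)}$. So for large $k$, the number of coordinates of $P_{j(k)}$ read by $Y_k$ is at most
\[
 \bigl(L_{j(k)}(2k)^8\bigr)^{A_0}\le L_{j(k)}^{10A_0}.
\]
Let $S_k$ be the union of the sets $T^{-t}D_{j(k)}$ over the times $t$ of these coordinates. By Claim~1, for large $k$,
\[
 \mu(S_k)\le32L_{j(k)}^{10A_0+3-A_1}=32L_{j(k)}^{-2}\le288\,k^{-2}.
\]
Moreover,
\begin{equation}\label{eq:stable}
 x\notin S_k\ \text{ and }\ d_\infty(x,y)<\rho_{j(k)}\quad\Longrightarrow\quad Y_k(x)=Y_k(y).
\end{equation}

Fix $\theta>0$. The numbers $\mu(S_k)$ and $e_k$ are summable. By Lusin's theorem there are $k_0\geq1$ and a compact set $K$ with $\mu(K)>1-\theta$ such that $u^0,\dots,u^{k_0}$ are continuous on $K$, and
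\[
 K\cap S_k=\emptyset,\qquad u^k=Y_k\ \text{ and }\ Q_k'=Q_k\ \text{ on }K\qquad(k>k_0).
\]
Let $\epsilon$ be small, and choose $j$ with $\epsilon/2<2^{-j}\le\epsilon$. Then
\[
 L_j\le\bigl(1+\log(1/\epsilon)\bigr)\bigl(1+\log\Cov(\epsilon/8)\bigr)\le\Lambda(\epsilon)^2 .
\]
Since $A=2A_1+1$ and $\Lambda(\epsilon)\to\infty$, it follows that $\epsilon^*\le\rho_j/12$. Let $x,y\in K$.

\medskip
\noindent\textbf{Proof of (a).} Suppose that $d_\infty(x,y)\le\epsilon^*$ and $k\le\hb(\epsilon)-1$. If $k\le k_0$, then $u^k(x)=u^k(y)$ by uniform continuity on $K$, once $\epsilon$ is small. If $k>k_0$, then Claim~5 and \eqref{eq:sandwich} give
\[
 h(P_{j(k)-1})<k+1\le\hb(\epsilon)\le\hb(2^{-j})\le h(P_j).
\]
Thus $j(k)\le j$, and $d_\infty(x,y)<\rho_j\le\rho_{j(k)}$. By \eqref{eq:stable}, $u^k(x)=Y_k(x)=Y_k(y)=u^k(y)$.

\medskip
\noindent\textbf{Proof of (b).} Put $k=\lfloor\hb(\epsilon^*)\rfloor+3$, which exceeds $k_0$ for small $\epsilon$. Claim~5 and \eqref{eq:sandwich} give
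\[
 h(P_{j(k)})\ge k-\tfrac32>\hb(\epsilon^*)+\tfrac12\ge\hb(\rho_j/12)+\tfrac12\ge h(P_j).
\]
Thus $j(k)>j$, and $Q_k$ refines $P_j$. If the rows $u^0,\dots,u^k$ agree along the orbits of $x$ and $y$, then $Q_k(x)=Q_k'(x)=Q_k'(y)=Q_k(y)$. Hence $d(x,y)<2^{-j}\le\epsilon$.

\medskip
This completes the proof of Theorem~\ref{thm:finite-scale}.

\end{document}
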